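\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\comp}{comp}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\aL}{\alpha_{\mathrm{loc}}}

\title{Chv\'atal--Erd\H{o}s conditions for highly connected\\ spanning bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured that, for each $k$, every graph of sufficiently large connectivity has a spanning bipartite $k$-connected subgraph. For graphs of order $n$, the best previous general bound on the connectivity required was $O(k^2\log n)$. We prove the conjecture for graphs with no induced $K_{1,a+1}$, with the near-linear bound $O(k\log(2ka))$, which does not involve the order. For an arbitrary graph $G$ we show that connectivity $O(k+\log\alpha(G))$ suffices, and hence the threshold is $\Theta(k)$ whenever $k\ge\log n$. We also show that the threshold is not $2k$, by constructing $(3k-5)$-connected graphs with no spanning bipartite $k$-connected subgraph. The conjecture for arbitrary graphs remains open.
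\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and logarithms are natural. A graph $G$ is \emph{$k$-connected} if it has more than $k$ vertices and stays connected when fewer than $k$ of them are deleted. We write $\kappa(G)$, $\alpha(G)$ and $\Delta(G)$ for its connectivity, independence number and maximum degree.

A maximum cut of a graph contains at least half of every edge cut. Consequently, every $(2k-1)$-edge-connected graph has a spanning bipartite $k$-edge-connected subgraph. In 1989, Thomassen~\cite{Th} conjectured a vertex analogue: for every $k$ there is an integer $K$ such that every $K$-connected graph has a spanning bipartite $k$-connected subgraph.

For $n\ge2k$, let $f(k,n)$ be the least $K$ that has this property for graphs of order $n$. The conjecture says that $f(k,n)$ is bounded in terms of $k$ alone. Delcourt and Ferber~\cite{DF} proved that $f(k,n)=O(k^3\log n)$. Yuster~\cite{Yu} improved this to $O(k^2\log n)$. He also obtained $f(k,n)=O(\sqrt{kn})$ when $k$ is a fixed fraction of $n$, and when $k=\lfloor n^\gamma\rfloor$ with $1/3\le\gamma<1$. These bounds leave the order of magnitude of $f(k,n)$ undetermined even for $k=\lfloor\sqrt n\rfloor$.

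Conditions that compare connectivity with independence go back to Chv\'atal and Erd\H{o}s~\cite{CE}. Recently, Li and Ning~\cite{LN} proved a near-linear condition of this kind for Hamilton cycles in digraphs. They divide the digraph into pieces with some internal freedom and make one random choice on each piece. Large matchings across separations keep the resulting structure connected, and the independence number takes the place of the order in every union bound. We bring this use of the independence number to Thomassen's problem in Theorem~\ref{thm:linear}. Our proof of Theorem~\ref{thm:local} resembles theirs in making a choice on each piece, here a choice between its two $2$-colourings.

For our first result it is enough to bound independence locally. Let $\aL(G)$ be the largest size of an independent set contained in the neighbourhood of one vertex. Thus $\aL(G)\le a$ means that $G$ has no induced $K_{1,a+1}$, and $\aL(G)\le\min\{\alpha(G),\Delta(G)\}$.

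\begin{theorem}\label{thm:local}
Let $k$ and $a$ be positive integers. Every graph $G$ with $\aL(G)\le a$ and
\[
\kappa(G)\ge10^5k\log(2ka)
\]
has a spanning bipartite $k$-connected subgraph.
\end{theorem}

So Thomassen's conjecture holds in every class of graphs that excludes an induced star. Theorem~\ref{thm:local} has the following consequence.

\begin{corollary}\label{cor:classes}
There is an absolute constant $c$ such that the following holds. If $\kappa(G)\ge ck\log(2k)$, and $G$ is claw-free or satisfies $\Delta(G)\le\kappa(G)^2$, then $G$ has a spanning bipartite $k$-connected subgraph.
\end{corollary}

The second alternative covers $d$-regular $d$-connected graphs. It also covers connected vertex-transitive graphs, whose connectivity exceeds two thirds of their degree~\cite{Wa}.

With the usual independence number, the dependence on $k$ becomes linear. Let $d(v)$ be the degree of $v$, and put
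\[
\beta(G)=\sum_{v\in V(G)}\frac1{d(v)+1}.
\]
By the Caro--Wei inequality, $\beta(G)\le\alpha(G)$.

\begin{theorem}\label{thm:linear}
Let $k$ be a positive integer and let $a\ge1$. Every graph $G$ with $\beta(G)\le a$ and
\[
\kappa(G)\ge4000(k+\log a)
\]
has a spanning bipartite $k$-connected subgraph. In particular, this holds with $a=\alpha(G)$.
\end{theorem}

\begin{corollary}\label{cor:order}
For all $n\ge2k$, we have $f(k,n)\le\lceil4000(k+\log(n/k))\rceil$. Hence $f(k,n)=\Theta(k)$ whenever $k\ge\log n$.
\end{corollary}

The edge version and the example $K_{2k-1}$ suggest that the true threshold is about $2k$. To the best of our recollection, the bound $f(k,n)\le2k$ is conjectured in~\cite{Yu}. We show that it fails for every $k\ge5$.

\begin{theorem}\label{thm:lower}
For every $k\ge3$ there is $n_0=2^{O(k)}$ such that $f(k,n)\ge3k-4$ for all $n\ge n_0$.
\end{theorem}

We do not prove Thomassen's conjecture in full. For fixed $k$ and unrestricted graphs, our bounds still grow like $\log n$.

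\medskip\noindent\textbf{Proof sketch of Theorems~\ref{thm:local} and~\ref{thm:linear}.}
For Theorem~\ref{thm:local}, we follow Delcourt and Ferber in partitioning the graph into as few pieces as possible, each a single vertex or a highly connected bipartite subgraph. Every piece sends a large fan of edges to other pieces. Using the bound on $\aL$, we choose these fans so that no vertex receives many of them. Lemma~\ref{lem:fans} then colours a family of pieces so that each keeps a large fan of properly coloured edges. If the union of this family has a small separation, we pass to one side. Delcourt and Ferber take the smaller side, which costs a factor $\log n$. We take the side on which an exponential measure of the lost edges is smaller, and this cost does not depend on $n$. We end with several pieces that merge into one, a contradiction.

For Theorem~\ref{thm:linear}, a uniformly random colouring cannot always work, since it almost always disconnects a bipartite graph. Graphs close to bipartite are easily handled directly. In the other case the bipartite double cover is highly connected, and a colouring selects one vertex from each of its fibres. We compare this selection with independent sampling, and we control independent sampling through the Caro--Wei sum, as in~\cite{LN}. The sampling argument builds on work of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGK,CGGHK}, whose bounds involve $\log n$, and of Ai and Shi~\cite{AiShi}, who require connectivity linear in $\alpha(G)$.

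\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and states the tools. Sections~\ref{sec:fans} and~\ref{sec:vertex} contain the two selection lemmas. The upper bounds are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\medskip\noindent\textbf{Declaration of AI Use.}
This paper was written by an AI model and has not been refereed. The statements attributed to~\cite{DF,Th,Yu} are quoted from memory, and none of them is used in a proof.

\section{Preliminaries}\label{sec:prelim}
We write $N[v]$ for the closed neighbourhood of $v$ and $[m]$ for $\{1,\dots,m\}$. The number of components of a graph $F$ is $\comp(F)$. For a vertex set $S$ in a given graph, $\comp(S)$ refers to the subgraph induced by $S$. A set $D$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$. A \emph{colouring} assigns $0$ or $1$ to each vertex, and an edge is \emph{good} if its ends have different colours.

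We use two elementary facts. Adding a vertex with at least $k$ neighbours to a $k$-connected graph gives a $k$-connected graph. Joining two disjoint $k$-connected graphs by a matching of size $k$ also gives a $k$-connected graph.

\begin{theorem}[Caro--Wei; see~\cite{AS}]\label{thm:cw}
Every nonempty graph $G$ satisfies $1\le\beta(G)\le\alpha(G)$.
\end{theorem}

The function $(x+1)e^{-x/8}$ decreases for $x\ge7$. Hence a graph $G$ of minimum degree at least $h\ge30$ satisfies
\begin{equation}\label{eq:tail}
\sum_{v\in V(G)}e^{-d(v)/8}\le\beta(G)(h+1)e^{-h/8}\le\beta(G)e^{-h/196}.
\end{equation}

\begin{theorem}[K\H{o}nig; see~\cite{Sch}]\label{thm:konig}
In a bipartite graph, a largest matching and a smallest vertex cover have the same size.
\end{theorem}

It follows that a bipartite graph with $m$ edges and maximum degree at most $M$ has a matching of size at least $m/M$. It also follows that, for any partition $(A,B)$ of a $K$-connected graph, there is a matching of size $\min\{K,|A|,|B|\}$ between $A$ and $B$. Indeed, a smaller cover of the edges between $A$ and $B$ would disconnect the graph.

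The next statement is the matroid union theorem, applied after replacing each element by $M$ parallel copies.

\begin{theorem}[see {\cite[Chapter~42]{Sch}}]\label{thm:matroid}
Let $r_1,\dots,r_m$ be the rank functions of matroids on a finite set $E$, and let $M$ be a positive integer. One can choose a basis of each matroid, with every element of $E$ in at most $M$ of these bases, if and only if
\[
\sum_{i=1}^m\bigl(r_i(E)-r_i(E\setminus Z)\bigr)\le M|Z|\qquad\text{for all }Z\subseteq E.
\]
\end{theorem}

We need two standard probabilistic tools. Hoeffding's inequality~\cite{Ho} states that a sum $Y$ of independent random variables with values in $[0,m_i]$ satisfies
\[
\Prob[Y\le\E Y-x]\le\exp\Bigl(-2x^2\Big/\sum_im_i^2\Bigr)\qquad\text{for }x>0.
\]
The local lemma~\cite{AS} concerns events determined by independent variables. If each event has probability at most $p$ and shares a variable with at most $d$ others, and $ep(d+1)\le1$, then with positive probability none of them occurs.

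The last tool is the reduction lemma of Hind and Oellermann~\cite{HO}; see also~\cite{CS}. We include a proof of the form that we use.

\begin{lemma}\label{lem:reduction}
Let $T$ be an independent set in a graph $J$. Suppose that no set of fewer than $h$ vertices outside $T$ separates two vertices of $T$. If $xy$ is an edge with $x,y\notin T$, then $J-xy$ or $J/xy$ has the same property.
\end{lemma}
\begin{proof}
Call a map $\phi$ from the vertices to $\{0,1,2\}$ a \emph{cut} if it changes by at most $1$ along each edge and $\phi(T)=\{0,2\}$. Its \emph{order} is $|\phi^{-1}(1)|$. The property in the lemma says that every cut has order at least $h$.

Suppose that $J-xy$ has a cut $\phi$, and $J/xy$ has a cut $\psi$, both of order at most $h-1$. Regard $\psi$ as a cut of $J$. Its order in $J$ is at least $h$, so $\psi(x)=\psi(y)=1$ and this order is exactly $h$. Both maps take both values $0$ and $2$ on $T$. After replacing $\psi$ by $2-\psi$ if necessary, we therefore have $\phi=\psi=0$ at one vertex of $T$ and $\phi=\psi=2$ at another.

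Now $\min\{\phi,\psi\}$ and $\max\{\phi,\psi\}$ are cuts of $J$. The condition on the edge $xy$ holds because $\psi(x)=\psi(y)=1$. Their orders sum to at most $2h-1$, a contradiction.
\end{proof}

\section{A fan-selection lemma}\label{sec:fans}
Let $k$ and $a$ be positive integers, and let $h$ be a multiple of $16$ such that
\begin{equation}\label{eq:h}
h\ge2000k,\qquad h\ge200k\log(ha).
\end{equation}
Put $M=h^3a$. Let $G$ be a $16h$-connected graph on vertex set $V$ with $\aL(G)\le a$.

A set $P\subseteq V$ is a \emph{large piece} if $|P|\ge h$ and $G[P]$ has a spanning bipartite $k$-connected subgraph. We fix one such subgraph, and call its two proper colourings \emph{admissible}. A \emph{piece} is a large piece or a single vertex; for a single vertex, both colours are admissible. Changing the admissible colouring of a piece interchanges the good and the other edges that leave it. Let $\cP$ be a partition of $V$ into as few pieces as possible. For $\cU\subseteq\cP$, let $V(\cU)$ be the union of the members of $\cU$.

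For an edge leaving $P$, the end in $P$ is its \emph{tail} and the other end is its \emph{head}. A \emph{fan from $P$} is a set of edges leaving $P$ that have distinct heads and, if $P$ is large, distinct tails. Set
\[
s_P=\begin{cases}h&\text{if $P$ is large},\\16h&\text{if $P$ is a single vertex}.\end{cases}
\]

\begin{lemma}\label{lem:fans}
Suppose that $|\cP|\ge2$. There are a nonempty family $\cU\subseteq\cP$, an admissible colouring of each of its members, and a fan $F_P^*$ from each $P\in\cU$, such that
\begin{enumerate}
\item[\textup{(i)}] $F_P^*$ consists of $s_P/8$ good edges, all with heads in $V(\cU)$;
\item[\textup{(ii)}] every vertex is a head in at most $M$ of these fans.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose fans without regard to colours.

\begin{claim}\label{cl:exist}
Let $P\in\cP$. A fan from $P$ has fewer than $2k$ heads in any one member of $\cP$, and there is a fan from $P$ with $s_P$ edges.
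\end{claim}
\begin{proof}
Suppose that a fan from $P$ has $2k$ heads in $Q\in\cP$. Then $Q$ is large. Fix an admissible colouring of $Q$, and colour $P$ so that at least $k$ of these edges are good. Then $P\cup Q$ is a piece, contrary to the choice of $\cP$.

The second assertion holds for a single vertex because $G$ has minimum degree at least $16h$. Let $P$ be large, and take another member $Q$ of $\cP$. If $Q$ is large, then $|V\setminus P|\ge h$. If $Q$ is a single vertex, it has fewer than $2k$ neighbours in $P$, and again $|V\setminus P|\ge h$. So there is a matching of size $h$ between $P$ and $V\setminus P$.
\end{proof}

\begin{claim}\label{cl:load}
There are fans $F_P$ from the pieces $P\in\cP$, with $|F_P|=s_P$, such that every vertex is a head in at most $M$ of them.
\end{claim}
\begin{proof}
The sets of heads of the fans from $P$ with at most $s_P$ edges are the independent sets of a matroid on $V$, namely a truncated transversal matroid. Let $r_P$ be its rank function. Claim~\ref{cl:exist} gives $r_P(V)=s_P$. Fix $Z\subseteq V$, and let $\cL$ be the family of pieces $P\in\cP$ with $r_P(V\setminus Z)<s_P$.

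We show that each $P\in\cL$ contains a vertex $u_P$ that has a neighbour in $Z$ and fewer than $16h$ neighbours outside $P\cup Z$. If $P$ is a single vertex, that vertex has these properties. Let $P$ be large. By Theorem~\ref{thm:konig}, the edges between $P$ and $V\setminus(P\cup Z)$ have a cover $Y$ with $|Y|<h$. A fan from $P$ with $h$ edges contains an edge disjoint from $Y$. Its head must lie in $Z$. Its tail can be taken as $u_P$, since all neighbours of this tail outside $P\cup Z$ lie in $Y$.

The vertices $u_P$ are distinct, and those outside $Z$ induce a graph of maximum degree less than $16h$. Hence they contain an independent set of size at least $(|\cL|-|Z|)/(16h)$. Each vertex of this set has a neighbour in $Z$, while each vertex of $Z$ has at most $a$ neighbours in the set. Therefore $|\cL|\le(1+16ha)|Z|$, and
\[
\sum_{P\in\cP}\bigl(r_P(V)-r_P(V\setminus Z)\bigr)\le16h|\cL|\le272h^2a|Z|\le M|Z|.
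\]
The claim follows from Theorem~\ref{thm:matroid}.
\end{proof}

Fix these fans, and put $M_1=hM$. A large piece may still receive many edges in total. The next claim separates the two possibilities.

\begin{claim}\label{cl:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] There are subsets $F_P'\subseteq F_P$ of size $s_P/2$ such that each member of $\cP$ contains the heads of at most $2kM_1$ of their edges in total.
\item[\textup{(b)}] There are disjoint nonempty families $\cL,\cH\subseteq\cP$ such that $\sum_{P\in\cL}s_P>M_1|\cH|$, and for each $P\in\cL$ more than half of the edges of $F_P$ have heads in $V(\cH)$.
\end{enumerate}
\end{claim}
\begin{proof}
By Claim~\ref{cl:exist}, we can identify the edges of $F_P$ with distinct elements of $\cP\times[2k]$, the first coordinate being the piece that contains the head. For each $P$, take the uniform matroid of rank $s_P/2$ on these $s_P$ elements, with all other elements as loops. If there are bases using each element at most $M_1$ times, then (a) holds.

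Otherwise, Theorem~\ref{thm:matroid} gives a set $Z\subseteq\cP\times[2k]$ such that $\sum_{P\in\cL_0}s_P/2>M_1|Z|$. Here $\cL_0$ is the family of pieces with more than half of their elements in $Z$. Let $\cH$ be the set of first coordinates of $Z$, and let $\cL=\cL_0\setminus\cH$. Then $1\le|\cH|\le|Z|$ and
\[
\sum_{P\in\cL}s_P>(2M_1-16h)|\cH|\ge M_1|\cH|.
\]
Thus (b) holds.
\end{proof}

Suppose first that (a) holds. Give the pieces uniformly random admissible colourings, independently. Let $E_P$ be the event that fewer than $s_P/8$ edges of $F_P'$ are good. Condition on the colouring of $P$, and group the edges of $F_P'$ by the piece containing their heads. The groups have sizes $m_i<2k$ with sum $s_P/2$, so $\sum m_i^2\le ks_P$. The numbers of good edges in the groups are independent, with means $m_i/2$. Hoeffding's inequality and~\eqref{eq:h} give
\[
\Prob[E_P]\le\exp\left(-\frac{2(s_P/8)^2}{ks_P}\right)\le e^{-h/(32k)}\le(ha)^{-6}.
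\]
Each event depends on the colourings of at most $8h+1$ pieces, and each piece affects at most $2kM_1+1$ events. Since
\[
e(8h+1)(2kM_1+1)\le27ekh^5a\le h^6a,
\]
the local lemma gives a choice for which no $E_P$ occurs. Take $\cU=\cP$, and let $F_P^*$ consist of $s_P/8$ good edges of $F_P'$. Claim~\ref{cl:load} gives (ii).

Now suppose that (b) holds, and write $\sigma=\sum_{P\in\cL}s_P$. Colour the members of $\cH$ admissibly in any way. Colour each $P\in\cL$ so that more than $s_P/4$ edges of $F_P$ are good and have heads in $V(\cH)$. Call these edges \emph{active}; there are more than $\sigma/4$ of them.

Repeatedly delete, together with its active edges, a piece $P\in\cL$ that meets fewer than $s_P/8$ remaining active edges, or a piece of $\cH$ that meets fewer than $M_1/8$. The number of edges deleted is at most $\sigma/8+M_1|\cH|/8<\sigma/4$. So the family $\cU$ of surviving pieces is nonempty.

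For $P\in\cU\cap\cL$, let $F_P^*$ consist of $s_P/8$ of its remaining active edges. Consider $Q\in\cU\cap\cH$. The active edges form a bipartite graph of maximum degree at most $M$, by Claim~\ref{cl:load} and the inequality $16h\le M$. At least $M_1/8=hM/8$ remaining active edges meet $Q$. Hence $Q$ is large, and these edges contain a matching of size $h/8$. Let $F_Q^*$ be this matching, regarded as a fan from $Q$. All the chosen fans consist of active edges, and each edge has a given vertex as its head in at most one fan. The bound on the maximum degree now gives (ii).
\end{proof}

\section{A vertex-selection lemma}\label{sec:vertex}
The \emph{double cover} of a graph $G$ is the graph $\Gamma$ on $V(G)\times\{0,1\}$ in which $(u,i)$ is adjacent to $(v,1-i)$ whenever $uv\in E(G)$. The \emph{fibre} of $v$ is $\{(v,0),(v,1)\}$. The two vertices of a fibre are nonadjacent and have degree $d(v)$, so $\beta(\Gamma)=2\beta(G)$.

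Choose a random set $S\subseteq V(\Gamma)$ as follows. Independently for each fibre, take its first vertex with probability $1/4$, its second vertex with probability $1/4$, and neither with probability $1/2$.

\begin{lemma}\label{lem:vertex}
Suppose that $\beta(G)\le a$ and that $\Gamma$ is $h$-connected, where $h\ge30$ is an integer. With probability at least $1-20a^2e^{-h/400}$, the graph $\Gamma[S]$ is connected and every vertex of $\Gamma$ has a neighbour in $S$.
\end{lemma}

\begin{proof}
Let $b=\beta(\Gamma)$, so $1\le b\le2a$. We begin with independent sampling. The use of rounds in the next claim comes from~\cite{CGK}; a related argument for polymatroids appears in~\cite{CCV}.

\begin{claim}\label{cl:connect}
Let $D$ be a dominating set of $\Gamma$, and let $R$ contain each vertex outside $D$ independently with probability $q$. Then
\[
\Prob[\Gamma[D\cup R]\text{ is disconnected}]\le\comp(D)\,e^{-q^2h/4}.
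\]
\end{claim}
\begin{proof}
We may assume that $\comp(D)\ge2$. Contract each component of $\Gamma[D]$ to a vertex, and let $T$ be the set of these vertices. The hypothesis of Lemma~\ref{lem:reduction} holds. Apply that lemma until no edge has both ends outside $T$. The remaining vertices outside $T$ correspond to connected sets that partition $V(\Gamma)\setminus D$; call these sets \emph{cells}. For every partition of $T$ into two nonempty sides, at least $h$ cells have neighbours on both sides, since these cells separate the sides.

For a cell $B$, define a random graph $F_B$ on $T$. Two vertices are adjacent in $F_B$ if the corresponding components are joined by a path with interior in $R\cap B$. The graphs $F_B$ are independent. If their union is connected, then so is $\Gamma[D\cup R]$.

Suppose that $B$ has neighbours on both sides of a partition of $T$. The set $B$ is connected and each of its vertices has a neighbour in $D$. So $B$ contains a vertex adjacent to both sides, or an edge whose ends are adjacent to opposite sides. Hence $F_B$ has an edge across the partition with probability at least $q^2$.

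For each cell $B$ and each $j\in[h]$, independently, let $F_{B,j}$ be a fresh copy of $F_B$ with probability $1/h$, and let it be edgeless otherwise. For any graph $F$ on $T$, submodularity of the rank of the graphic matroid gives
\[
\comp(F)-\comp\Bigl(F\cup\bigcup_{j}F_{B,j}\Bigr)\le\sum_j\bigl(\comp(F)-\comp(F\cup F_{B,j})\bigr).
\]
The right side has expectation $\comp(F)-\E\comp(F\cup F_B)$. Thus replacing $F_B$ by $\bigcup_jF_{B,j}$ does not decrease the expected number of components. Making this replacement for one cell at a time, we obtain
\begin{equation}\label{eq:rounds}
\E\comp\Bigl(\bigcup_BF_B\Bigr)\le\E\comp\Bigl(\bigcup_{j}\bigcup_BF_{B,j}\Bigr).
\end{equation}

Expose the graph on the right in $h$ rounds, one for each $j$. Suppose that there are $N\ge2$ components before a round. Each of them is joined to another during the round with probability at least
\[
1-(1-q^2/h)^h\ge1-e^{-q^2}\ge q^2/2.
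\]
The number of components falls by at least half the number that are joined to another. So the new number $N'$ satisfies $\E[N'-1]\le(1-q^2/4)(N-1)$, and this also holds when $N=1$. The right side of~\eqref{eq:rounds} is therefore at most $1+|T|e^{-q^2h/4}$. Markov's inequality completes the proof.
\end{proof}

Let $S^*$ contain each vertex of $\Gamma$ independently with probability $1/4$.

\begin{claim}\label{cl:expect}
We have $\E\comp(S^*)\le1+3b^2e^{-h/400}$.
\end{claim}
\begin{proof}
Give the vertices independent uniform times $t_x\in[0,1]$. As in the two-step sampling of~\cite{AiShi}, put $D=\{x:t_x\le1/8\}$ and $S^*=\{x:t_x\le1/4\}$. Let $Y$ count the vertices $x$ that are earliest in $N[x]$. Then $\E Y=b$. The earliest vertex of each component of $\Gamma[D]$ or of $\Gamma[S^*]$ is counted by $Y$. Hence $\comp(D)\le Y$ and $\comp(S^*)\le Y$.

If distinct vertices $x,y$ are both counted and $t_x<t_y$, then they are nonadjacent, $x$ is earliest in $N[x]\cup N[y]$, and $y$ is earliest in $N[y]$. This has probability at most $1/((d(x)+1)(d(y)+1))$. It follows that $\E Y^2\le b+2b^2\le3b^2$.

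By~\eqref{eq:tail}, the probability that $D$ is not dominating is at most $be^{-h/196}$. Given $D$, each other vertex lies in $S^*$ independently with probability $1/7$. Claim~\ref{cl:connect} therefore gives
\[
\Prob[\comp(S^*)\ge2]\le be^{-h/196}+\E[\comp(D)]\,e^{-h/196}\le2be^{-h/196}.
\]
By the Cauchy--Schwarz inequality,
\[
\E\comp(S^*)-1\le\E\bigl[Y\mathbf 1_{\{\comp(S^*)\ge2\}}\bigr]\le\sqrt{6b^3e^{-h/196}}\le3b^2e^{-h/400}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:compare}
We have $\E\comp(S)\le\E\comp(S^*)$.
\end{claim}
\begin{proof}
Let $\{x,y\}$ be a fibre, and let $R$ be disjoint from it. Adding $x$ to a set changes $\comp$ by $1$ minus the number of components in which $x$ has a neighbour. Since $x$ and $y$ are nonadjacent, this number is no larger for $R\cup\{y\}$ than for $R$. Thus
\begin{equation}\label{eq:super}
\comp(R)+\comp(R\cup\{x,y\})-\comp(R\cup\{x\})-\comp(R\cup\{y\})\ge0.
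\end{equation}
The sets $\emptyset,\{x\},\{y\},\{x,y\}$ have probabilities $\frac8{16},\frac4{16},\frac4{16},0$ under the law of $S$. Under the law of $S^*$ they have probabilities $\frac9{16},\frac3{16},\frac3{16},\frac1{16}$. Given the choice $R$ on the other fibres, changing the first law to the second increases the expectation by $1/16$ times the left side of~\eqref{eq:super}. Change the fibres one at a time.
\end{proof}

Let $\pi$ be the probability that some vertex of $\Gamma$ has no neighbour in $S$. The neighbours of a vertex lie in distinct fibres, so~\eqref{eq:tail} gives
\[
\pi\le\sum_{x\in V(\Gamma)}(3/4)^{d(x)}\le be^{-h/400}.
\]
By Claims~\ref{cl:expect} and~\ref{cl:compare},
\[
\Prob[\comp(S)\ge2]\le\E\comp(S)-1+\Prob[S=\emptyset]\le3b^2e^{-h/400}+\pi.
\]
The total probability of failure is at most $5b^2e^{-h/400}\le20a^2e^{-h/400}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

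\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $L=\log(2ka)\ge\log2$ and $h=16\lceil200kL\rceil$. Then $3200kL\le h\le3224kL$, and
\[
\log(ha)\le\log3224+\log(ka)+\log L\le14L.
\]
Hence~\eqref{eq:h} holds, and $\kappa(G)\ge16h$. We use the notation of Section~\ref{sec:fans}. If $|\cP|=1$, then $V$ is a large piece and we are done. Assume that $|\cP|\ge2$, and take $\cU$, the colouring and the fans $F_P^*$ from Lemma~\ref{lem:fans}.

For $P\in\cW\subseteq\cU$, let $\ell_{\cW}(P)$ be the number of edges of $F_P^*$ with heads outside $V(\cW)$. Define
\[
\Phi(\cW)=\sum_{P\in\cW}\Bigl((3/2)^{\ell_{\cW}(P)/k}-1\Bigr),\qquad B=k(M+1).
\]
Since $\Phi(\cU)=0$, we may choose an inclusion-minimal nonempty family $\cW\subseteq\cU$ with $\Phi(\cW)\le B$. Let $H$ be the graph on $V(\cW)$ formed by all good edges. It is bipartite, and it contains the fixed $k$-connected subgraph of each large member of $\cW$.

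\begin{claim}\label{cl:size}
We have $|\cW|\ge2$ and $|V(\cW)|\ge h$.
\end{claim}
\begin{proof}
Each $P\in\cW$ satisfies $(3/2)^{\ell_{\cW}(P)/k}\le B+1\le h^4a$. By~\eqref{eq:h},
\[
\ell_{\cW}(P)\le10k\log(ha)\le h/16\le s_P/16.
\]
So at least $s_P/16$ heads of $F_P^*$ lie in $V(\cW)\setminus P$. In particular, $|\cW|\ge2$. If $P$ is large, it has at least $h$ vertices. Otherwise $s_P/16=h$, and the heads supply $h$ vertices.
\end{proof}

\begin{claim}\label{cl:conn}
The graph $H$ is $k$-connected.
\end{claim}
\begin{proof}
Suppose not. Since $h>k$, there is a partition $(A_1,X,A_2)$ of $V(\cW)$ with $|X|<k$ and $A_1,A_2\ne\emptyset$ such that $H$ has no edge between $A_1$ and $A_2$. For each $P\in\cW$ not contained in $X$, the graph $H[P\setminus X]$ is connected, so it lies in $A_1$ or in $A_2$. Let $\cW_i$ be the family of pieces that meet $A_i$. Then $\cW_1$ and $\cW_2$ are disjoint and nonempty.

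Let $P\in\cW_i$. Consider an edge of $F_P^*$ whose head is in $V(\cW)$ but not in $V(\cW_i)$. This edge belongs to $H$, its tail is in $A_i\cup X$, and its head is in $A_{3-i}\cup X$. It must therefore meet $X$. Each vertex of $X$ meets at most one edge of $F_P^*$, because $P$ is either large or a single vertex outside $X$. Hence
\[
\ell_{\cW_i}(P)\le\ell_{\cW}(P)+k.
\]
Moreover, $\ell_{\cW_i}(P)=\ell_{\cW}(P)$ unless $X$ contains a head or a tail of $F_P^*$. By Lemma~\ref{lem:fans}(ii), there are at most $|X|(M+1)\le B$ such exceptional pieces. An exceptional piece contributing $z$ to $\Phi(\cW)$ contributes at most $\frac32z+\frac12$ to $\Phi(\cW_i)$. Consequently,
\[
\Phi(\cW_1)+\Phi(\cW_2)\le\tfrac32\Phi(\cW)+\tfrac12B\le2B.
\]
One of the two families has $\Phi(\cW_i)\le B$, contrary to the minimality of $\cW$.
\end{proof}

By Claims~\ref{cl:size} and~\ref{cl:conn}, the set $V(\cW)$ is a piece, and it can replace at least two members of $\cP$. This contradicts the choice of $\cP$.
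\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $h=\lfloor\kappa(G)/2\rfloor$, so that $h\ge1999(k+\log a)$.

Suppose first that $G-T$ is bipartite for some set $T$ with $|T|<h$. Then $G-T$ is $h$-connected. Each vertex of $T$ has at least $h\ge2k$ neighbours outside $T$, and hence at least $k$ in one class of $G-T$. Put that vertex in the other class. The good edges now form a spanning $k$-connected subgraph.

We may therefore assume that there is no such $T$. We claim that the double cover $\Gamma$ is $h$-connected. Let $X$ be a set of fewer than $h$ of its vertices, and let $T$ be the projection of $X$ to $V(G)$. The graph $G-T$ is connected and not bipartite, so its double cover is a connected subgraph of $\Gamma-X$. Every other vertex of $\Gamma-X$ has a neighbour in this subgraph, since $G$ has minimum degree greater than $|T|$. This proves the claim.

We finish with the device of deleting labels from~\cite{CGGHK}. Give every $v\in V(G)$ a uniform colour $\chi(v)\in\{0,1\}$ and a uniform label in $[2k]$, all independently. For a $k$-element set $I\subseteq[2k]$, let
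\[
S_I=\{(v,\chi(v)):\text{the label of $v$ is in $I$}\}.
\]
Each $S_I$ has the distribution considered in Lemma~\ref{lem:vertex}. There are at most $4^k$ sets $I$, and $4^k\cdot20a^2e^{-h/400}<1$. So we can fix an outcome in which every $S_I$ satisfies the conclusion of that lemma.

Let $H$ be the spanning subgraph of $G$ formed by the good edges. The map $v\mapsto(v,\chi(v))$ identifies $H$ with an induced subgraph of $\Gamma$. Given $X\subseteq V(G)$ with $|X|<k$, choose $I$ to avoid all labels used on $X$. Then $S_I$ corresponds to a connected subgraph of $H-X$ in which every vertex of $H$ has a neighbour. Thus $H-X$ is connected. As $H$ has more than $k$ vertices, it is $k$-connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
For a claw-free graph, apply Theorem~\ref{thm:local} with $a=2$. In the other case, write $K=\kappa(G)$ and take $a=K^2$. Then $\log(2ka)\le4\log K$. If $c$ is large enough, the inequality $K\ge ck\log(2k)$ implies $K\ge4\cdot10^5k\log K$, and Theorem~\ref{thm:local} applies.
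\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
A $k$-connected graph $G$ of order $n$ has $\beta(G)\le n/k$. So the upper bound follows from Theorem~\ref{thm:linear} with $a=n/k$. For the last assertion, combine it with the trivial bound $f(k,n)\ge k$.
\end{proof}

\section{A counterexample to the bound \texorpdfstring{$2k$}{2k}}\label{sec:lower}
Fix $k\ge3$, and put
\[
m=2k-4,\qquad K=m+(k-1)=3k-5.
\]
We construct a graph $G_k$. Start with a clique $B$ on $2K-1$ vertices. For each $K$-element set $Z\subseteq B$, fix a partition $Z=X\cup\{y_1,\dots,y_m\}$ with $|X|=k-1$, and attach a new \emph{gadget} consisting of the following.
\begin{itemize}
\item There are cliques $C_0,C_1,\dots,C_m$, each on $m$ vertices and each completely joined to $X$. For every $i\in[m]$, a perfect matching joins $C_0$ to $C_i$.
\item For every $i\in[m]$, there is a complete bipartite graph $U_i$ with classes $S_i$ and $T_i$, each of size at least $K$. The class $S_i$ is completely joined to $X$.
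\item For every $i\in[m]$, a matching of size $m$ joins $C_i$ to $T_i$, and one vertex $t_i\in T_i$ is joined to $y_i$.
\end{itemize}
The graph $G_k$ has no further edges.

\begin{lemma}\label{lem:Gconn}
The graph $G_k$ is $K$-connected.
\end{lemma}
\begin{proof}
Delete a set $W$ of fewer than $K$ vertices. The clique $B\setminus W$ is nonempty. We show that every remaining vertex of a given gadget can reach it.

If some $x\in X$ remains, then $x$ is adjacent to all remaining vertices of the sets $C_i$ and $S_i$. Each remaining vertex of $T_i$ has a neighbour in $S_i\setminus W$.

If $X\subseteq W$, then fewer than $m$ other vertices are deleted. Each $C_i$ and each $U_i$ stays connected, and each of the matchings of size $m$ keeps an edge. So the rest of the gadget is connected. At least one of the $m$ disjoint edges $t_iy_i$ also remains, and it joins the gadget to $B\setminus W$.
\end{proof}

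\begin{lemma}\label{lem:Gno}
The graph $G_k$ has no spanning bipartite $k$-connected subgraph.
\end{lemma}
\begin{proof}
Suppose that $H$ is such a subgraph, and call its classes red and blue. Some $K$ vertices of $B$ have the same colour, say red. Consider the gadget attached to these vertices, and let $i\in[m]$.

We first show that $C_i$ has at most $k-2$ red vertices. A red vertex of $C_i$ has at least $k$ blue neighbours. None of them is in $X$, and the vertex has only two neighbours outside $C_i\cup X$. So if $C_i$ contains a red vertex, it contains at least $k-2$ blue vertices, and hence at most $m-(k-2)=k-2$ red ones.

Let $A_i$ consist of the red vertices of $S_i$ and the blue vertices of $T_i$. In $H$, a red vertex of $S_i$ has neighbours only in $A_i$. A blue vertex of $T_i$ has neighbours only in $A_i$, among the red vertices of $C_i$, and at $y_i$. Thus at most $k-1$ vertices separate $A_i$ from $X$ in $H$. Since $H$ is $k$-connected, $A_i$ is empty.

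In particular, every $t_i$ is red, so none of the edges $t_iy_i$ belongs to $H$. The $k-1$ vertices of $X$ now separate the gadget from $B\setminus X$ in $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
When all the classes $S_i$ and $T_i$ have size $K$, the graph $G_k$ has order
\[
n_0=2K-1+\binom{2K-1}{K}\bigl(m(m+1)+2Km\bigr)=2^{O(k)}.
\]
Enlarging one class gives any order $n\ge n_0$. By Lemmas~\ref{lem:Gconn} and~\ref{lem:Gno}, we have $f(k,n)\ge K+1=3k-4$.
\end{proof}

\end{document}
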